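\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\GTNN}{Gr^{\mathrm{TNN}}}
\newcommand{\GTP}{Gr^{\mathrm{TP}}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\title[Real regular solutions of the KP-II hierarchy]{Real regular solutions of the KP-II hierarchy, total positivity and limits of $\mathtt M$--curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

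\begin{abstract}
We characterize the real solutions of the Kadomtsev--Petviashvili II hierarchy in the Segal--Wilson class which are regular at all real times. Up to a Galilean transformation they are exactly the limits of multi-line solitons with totally positive data and bounded phases. They are also exactly the limits of finite-gap solutions on smooth $\mathtt M$--curves with local parameter defined on a disk of fixed size. In particular every real regular finite-gap solution is a limit of solitons on a constant background. The regular solutions with a given spectral radius form a compact set, and they obey a sharp amplitude bound.

We then solve the regularity problem for real spectral curves with arbitrary singularities. A rank one algebraic-geometric solution which is smooth in the $(x,y)$--plane at a single time is smooth at all times. This happens if and only if the normalized curve is an $\mathtt M$--curve and the gluing conditions are given by one point of a totally non-negative Grassmannian on each oval, subject to a parity rule. Every such solution is a limit of real regular finite-gap solutions of one fixed genus.
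\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally non-negative Grassmannian $\GTNN(k,n)$ consists of the real $k$--planes whose non-zero Pl\"ucker coordinates have the same sign. It goes back to the work of Gantmacher and Krein on sign changes \cite{GK}, and owes its present form, with its decomposition into positroid cells, to Lusztig \cite{Lus} and Postnikov \cite{Pos}. It enters the theory of the Kadomtsev--Petviashvili II (KP) equation through the multi-line solitons \cite{CK,KW2}. Malanyuk \cite{Mal} showed that a soliton with real phases is regular at all real times of the KP hierarchy exactly when its data are totally non-negative. For generic phases, Kodama and Williams \cite{KW1} drew the same conclusion from regularity in $(x,y,t)$, by studying the solution for $t\ll0$.

A second source of regular solutions is Krichever's finite-gap construction \cite{Kr1}. By the theorem of Dubrovin and Natanzon \cite{DN}, a smooth real curve gives a solution regular at all real times exactly when it is an $\mathtt M$--curve and the divisor has one point on each oval other than the one through the marked point. Krichever \cite{Kr2} showed that such solutions approximate the doubly periodic ones.

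S.\,P.~Novikov asked whether the regular solitons are degenerations of the regular finite-gap solutions. Abenda and Grinevich answered this by constructing reducible $\mathtt M$--curves and divisors from total positivity and plabic networks \cite{AG1,AG2,AG3,AG4,AG5}; their paper \cite{AG3} is our starting point. Ichikawa and Kodama \cite{IK} gave a different degeneration using Schottky groups, and tropical limits were studied in \cite{AFMS}. Solitons on a finite-gap background, which come from singular curves of positive geometric genus, were constructed in \cite{Kak,Kod1,Kod2,Nak}.

These works connect two explicit families. They leave open whether total positivity and $\mathtt M$--curves account for \emph{all} regular solutions. To our knowledge no necessary and sufficient condition was known even for general singular curves. For the Korteweg--de Vries equation the picture is much more complete: the closure of the solitons was described by Lundina and Marchenko \cite{Lun,Mar}, and it was related to the Segal--Wilson Grassmannian \cite{SW} by Johnson and Kotani \cite{Jo,Kot}. That theory rests on the Weyl functions of a self-adjoint operator, a tool which is missing for KP.

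\smallskip

\paragraph{\textbf{Main results}}
A real Segal--Wilson solution is encoded by a real vector space $W$ of functions holomorphic in $R<|z|<\infty$, with one basis element of each degree $m\ge0$ at infinity. We call $R$ its radius.

Theorem \ref{thm:main} states that the solution is regular at all real times if and only if no element of $W$ has more zeros in this region than its degree. It also identifies the regular solutions with the closure of the totally positive solitons, and with the closure of the Dubrovin--Natanzon solutions. Thus Novikov's question has a positive answer for every regular Segal--Wilson solution, and so does the converse question. Moreover, the absence of real zeros forces the $\tau$--function to be the Laplace transform of a positive measure, up to an explicit Gaussian factor. By Theorem \ref{thm:compact}, the regular solutions of radius $R$ form a compact set and satisfy the sharp bounds $-2R^2\le u\le 6R^2$.

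Theorem \ref{thm:curves} lists the regular solutions coming from real curves with arbitrary singularities. They are given by a smooth $\mathtt M$--curve of genus $g$ with a point of a totally non-negative Grassmannian attached to each oval. For $g=0$ this is the criterion of \cite{Mal,KW1}, and when nothing is attached it is the criterion of \cite{DN}. The conclusion already follows from smoothness in the $(x,y)$--plane at one time, with no genericity assumption, which strengthens both results. Each of these solutions is a limit of Dubrovin--Natanzon solutions of genus $g+d$, where $d$ is the total dimension of the positroid cells involved. For $g=0$ this is the genus found in \cite{AG2}.

\smallskip

\paragraph{\textbf{Remarks and open questions}}
Several ingredients have a history. Counting zeros is the usual way to prove that a KP solution is regular, both on $\mathtt M$--curves \cite{DN} and, through generalized analytic functions, in two-dimensional inverse scattering \cite{GN}. The symmetrization in Section \ref{sec:solitons} is modelled on Szeg\H o's passage from the circle to an interval \cite[\S11.5]{Sz}, and our Gaussian factor is the one in the Szeg\H o theorem for orthogonal groups \cite{Joh}. Section \ref{sec:smoothing} uses the bridge decomposition of positroid cells \cite{ABC,Lam}. Obtaining resonant solitons by letting nodes collide is an idea that also appears in \cite{Kod1,IK,Kod2}. The totally positive Segal--Wilson Grassmannian of \cite{GrK} is defined by positivity of Schur coefficients, which is a different condition from ours.

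We prove the one-time criterion only for algebraic-geometric solutions. We do not know whether it holds in the whole Segal--Wilson class, and Theorem \ref{thm:main} uses all times of the hierarchy. The data are assumed to be real throughout, and we do not claim that the genus $g+d$ is minimal.

\smallskip

\paragraph{\textbf{Plan of the paper}}
Section \ref{sec:background} recalls the necessary KP theory and Section \ref{sec:statements} states the theorems. Sections \ref{sec:argument} and \ref{sec:solitons} treat general Segal--Wilson solutions, and Sections \ref{sec:tnn}--\ref{sec:onetime} treat spectral curves. Section \ref{sec:example} contains an example.

\smallskip

\paragraph{\textbf{Notations}}
\begin{enumerate}
\item $\vec t=(t_1,t_2,t_3,\dots)=(x,y,t,\dots)$ has finitely many non-zero entries, and is identified with the polynomial $\xi(z)=\sum_j t_jz^j$.
\item Convergence of solutions means locally uniform convergence, with all derivatives, in every finite set of real times.
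\item A Laurent series is real if its coefficients are real. $\wind_rf$ is the winding number of $f$ about $0$ along the positively oriented circle $|z|=r$.
\item $\Delta_I(A)$ are the maximal minors of a $k\times n$ matrix $A$. $\GTP(k,n)$ is the part of $\GTNN(k,n)$ where none of them vanishes. We allow $0\le k\le n$.
\end{enumerate}

\section{KP solutions in the Segal--Wilson Grassmannian and in finite-gap theory}\label{sec:background}

We write the KP equation as
\begin{equation}\label{eq:KP}
(-4u_t+6uu_x+u_{xxx})_x+3u_{yy}=0 .
\end{equation}
Fix $r>0$. Let $H$ be the real Hilbert space of real Laurent series which are square integrable on $|z|=r$. Let $H_+$ and $H_-$ be the closed spans of the non-negative and of the negative powers of $z$, with projections $\pi_\pm$. A point of the real Segal--Wilson Grassmannian is the image $\W$ of a bounded injective operator $w:H_+\to H$ with $\pi_+w-1$ of trace class and $\pi_-w$ compact. Its $\tau$--function is
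\[
\tau(\xi)=\det\big(e^{\xi}\pi_+e^{-\xi}w\big),
\]
where $\xi$ is holomorphic near the disk $|z|\le r$ and $\xi(0)=0$. Another choice of $w$ changes $\tau$ by a constant factor. We use the following standard facts.

\begin{proposition}\label{prop:SW}\textbf{Properties of the $\tau$--function} \cite[\S\S3, 5, 8]{SW}\textbf{.}
\begin{enumerate}
\item[(T1)] $\tau$ is entire in any finite set of times, and continuous under uniform convergence of $\xi$ near the disk. Let $\xi$ be real. If $\tau(\xi)=0$, then $\W\cap e^\xi H_-\neq0$. Otherwise $H=\W\oplus e^\xi H_-$.
\item[(T2)] The $\tau$--function of $e^{-\eta}\W$ is $\tau(\eta+\cdot)$. A gauge transformation $\W\mapsto\gamma\W$, with $\gamma$ real, holomorphic and zero-free on $r\le|z|\le\infty$, multiplies $\tau$ by the exponential of a real linear form.
\item[(T3)] Where $\tau(\vec t)\ne0$, the only element of $\W$ of the form $e^{\xi}(1+O(z^{-1}))$ is
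\[
\psi(z,\vec t)=e^{\xi(z)}\,\frac{\tau(\vec t-[z^{-1}])}{\tau(\vec t)},\qquad [z^{-1}]=\Big(\frac1z,\frac1{2z^2},\dots\Big),
\]
and this formula determines $\tau$ up to a constant. The function $F=\log|\tau|$ satisfies
\begin{equation}\label{eq:F}
6F_{xx}^2=4F_{xt}-3F_{yy}-F_{xxxx},
\end{equation}
so that $u=2F_{xx}$ solves \eqref{eq:KP}.
\item[(T4)] Give $t_j$ the weight $j$. The part of lowest weight in the Taylor series of $\tau$ is a non-zero multiple of one Schur polynomial $s_\lambda(\vec t)$, and $s_\lambda(x,0,0,\dots)$ is a non-zero multiple of $x^{|\lambda|}$.
\end{enumerate}
\end{proposition}

By (T2) and (T4), $u$ has a double pole in $x$ at every real zero of $\tau$. So $u$ is smooth exactly where $\tau\neq0$.

\begin{definition}\label{def:space}\textbf{Spaces of radius $R$.}
A space of radius $R>0$ is the real linear span $W$ of a sequence of real series
\[
w_m=z^m+\sum_{j\ge1}a_{jm}z^{-j}\quad(m\ge0),\qquad \sup_{j,m}|a_{jm}|\,r^{-j-m}<\infty\ \text{ for all } r>R .
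\]
For $r>R$, the closure $\W_r$ of $W$ on $|z|=r$ is the graph of the trace class operator $\mathsf a:H_+\to H_-$ with matrix $(a_{jm})$. Taking $w=1+\mathsf a$ we get a function $\tau_W(\vec t)$, independent of $r$, with $\tau_W(0)=1$, and a solution $u_W$. We call $W$ \emph{regular} if $\tau_W(\vec t)\neq0$ for all real $\vec t$. We say that spaces converge if each coefficient $a_{jm}$ converges.
\end{definition}

By (T4), every real Segal--Wilson solution is of the form $u_W$ after a real translation of $x$.

\begin{remark}\label{rem:basic}\textbf{Elementary operations.}
\begin{enumerate}
\item If $f\in\W_r$ and $\pi_+f=\sum h_mz^m$ is holomorphic in $|z|<r_1$, then $f=\sum h_mw_m$ converges locally uniformly in $R<|z|<r_1$. Hence $f\in\W_{r'}$ for $R<r'<r_1$.
\item Suppose that for every $r>R$ we have a point of the Grassmannian with $\tau(0)\ne0$, and that these points contain the same series $w_m$. Each point is the graph of a bounded operator, so the $w_m$ span a space of radius $R$. In particular, the radius is preserved by gauge transformations zero-free in $R<|z|\le\infty$, and by real time shifts to a point where $\tau\neq0$.
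\item Rescaling $z$ replaces $a_{jm}$ by $\rho^{j+m}a_{jm}$. The new space $W^\rho$ has radius $\rho R$, it is regular if $W$ is, and $W^\rho\to W$ as $\rho\to1$.
\end{enumerate}
\end{remark}

We describe singular curves through their normalizations.

\begin{definition}\label{def:data}\textbf{Real spectral data.}
Real spectral data of radius $R$ consist of:
\begin{enumerate}
\item a compact connected Riemann surface $\Gamma$ of genus $g$, with an antiholomorphic involution $\sigma$ and a fixed point $P_0$;
\item a coordinate $z$ with $z\circ\sigma=\bar z$ and $z(P_0)=\infty$, which maps a neighbourhood $U$ of $P_0$ onto $\{R<|z|\le\infty\}$;
\item a real holomorphic line bundle $L$ of degree $g+k$, with a real trivialization over $U$;
\item a $k$--dimensional space $\Lambda$ of real linear functionals on real sections of $L$, which depend only on finite jets at finitely many points of $\Gamma\setminus U$.
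\end{enumerate}
Here real means compatible with $\sigma$. Let $W$ be the space of real sections annihilated by $\Lambda$ which are holomorphic on $\Gamma\setminus\{P_0\}$ and meromorphic at $P_0$. A \emph{base point} is a common zero of $W$ in $\Gamma\setminus\{P_0\}$.
\end{definition}

For $r>R$, consider the real sections annihilated by $\Lambda$ which are holomorphic near the complement of $\{|z|>r\}$. The closure of their boundary values is a point $\W_r$ of the Grassmannian \cite[\S6]{SW}, and so defines $\tau$ and $u$. We have $\tau(0)\neq0$ exactly when no non-zero element of $W$ vanishes at $P_0$, and then $W$ is a space of radius $R$.

A divisor $B$ of base points can be removed without changing $u$, by passing to $L(-B)$. An irreducible real curve with a real torsion-free sheaf of rank one gives data without base points. In that case $\Gamma$ is the normalization, $L$ is the pull-back of the sheaf modulo torsion, and $\Lambda$ consists of the gluing conditions. A reducible curve with one marked point, as in \cite{AG3}, gives spectral data by restriction to the component through $P_0$.

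Solitons fit into this scheme as follows. Put
\[
\kappa=z+R^2/z,\qquad C_j(\kappa)=z^j+(R^2/z)^j,\qquad \theta(\kappa,\vec t)=\sum_jt_jC_j(\kappa).
\]
The $C_j$ are monic Chebyshev polynomials. Let $\K=\{\kappa_1<\dots<\kappa_n\}\subset[-2R,2R]$, and let $A$ be a real $k\times n$ matrix of rank $k$. The $\kappa$--sphere with $L=\mathcal O(kP_0)$ gives
\begin{equation}\label{eq:Wsol}
W(\K,A)=\Big\{z^{-k}P(\kappa)\ :\ P\in\R[\kappa],\ \sum_jA_{ij}P(\kappa_j)=0\text{ for all } i\Big\}.
\end{equation}
Define
\[
\tau_{\K,A}(\vec t)=\sum_I\Delta_I(A)\prod_{\substack{i<j\\ i,j\in I}}(\kappa_j-\kappa_i)\prod_{i\in I}e^{\theta(\kappa_i,\vec t)},\qquad u_{\K,A}=2\partial_x^2\log|\tau_{\K,A}| .
\]
This is the usual multi-line soliton after a triangular change of times. In the first three times it is the usual soliton evaluated at $(x-3R^2t,y,t)$.

\begin{lemma}\label{lem:soltau}\textbf{The soliton $\tau$--function in the coordinate $z$.}
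Up to a constant factor, the $\tau$--function of \eqref{eq:Wsol} is
\begin{equation}\label{eq:soltau}
\exp\Big(-\frac12\sum_jjR^{2j}t_j^2-\sum_jR^{2j}t_{2j}\Big)\,\tau_{\K,A}(\vec t).
\end{equation}
The corresponding solution is $u_{\K,A}-2R^2$, and it is regular if $[A]\in\GTNN(k,n)$.
\end{lemma}

\begin{proof}
The shift $\vec t\mapsto\vec t-[z^{-1}]$ multiplies $e^{\theta(\kappa_i,\vec t)}$ by $(\kappa-\kappa_i)/z$, and it multiplies the exponential factor in \eqref{eq:soltau} by $e^{\xi(R^2/z)}$. So the formula in (T3), applied to \eqref{eq:soltau}, gives $z^{-k}e^{\theta(\kappa,\vec t)}Q(\kappa)$ with $Q$ monic of degree $k$. Put $f_i=\sum_jA_{ij}e^{\theta(\kappa_j,\vec t)}$. By the Cauchy--Binet formula, $e^\theta Q$ is the ratio of the $x$--Wronskians of $(f_1,\dots,f_k,e^{\theta})$ and of $(f_1,\dots,f_k)$. It therefore satisfies the conditions in \eqref{eq:Wsol}, and (T3) applies.
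\end{proof}

\section{Characterization of real regular KP solutions}\label{sec:statements}

The components of the fixed set of $\sigma$ are called ovals. By Harnack's inequality there are at most $g+1$ of them, and $\Gamma$ is an $\mathtt M$--curve if there are exactly $g+1$. The oval through $P_0$ is $\Omega_0$; the others, $\Omega_1,\Omega_2,\dots$, are called finite. A \emph{Dubrovin--Natanzon solution} comes from data where $\Gamma$ is an $\mathtt M$--curve, $k=0$, and $L$ is given by a divisor with one point on each finite oval.

\begin{theorem}\label{thm:main}\textbf{The real regular Segal--Wilson solutions.}
For a space $W$ of radius $R$ the following are equivalent.
\begin{enumerate}
\item $W$ is regular.
\item Every non-zero $f\in W$ of degree $m$ at infinity has at most $m$ zeros in $R<|z|<\infty$, counted with multiplicity.
\item $u_W+2R^2$ is a limit of solitons $u_{\K,A}$ with $\K\subset(-2R,2R)$ and $[A]\in\GTP(k,n)$, where $k$ and $n$ may vary.
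\item $u_W$ is a limit of Dubrovin--Natanzon solutions of radius $R$.
\item For every $m$ there is a probability measure $\mu_m$ on $\R^m$ such that
\[
\tau_W(t_1,\dots,t_m,0,\dots)=\exp\Big(-\frac12\sum_{j=1}^mjR^{2j}t_j^2\Big)\int_{\R^m}e^{\sum_j t_jp_j}\,d\mu_m(p).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compact}\textbf{Compactness and sharp bounds.}
The set $\mathcal U_R$ of solutions given by regular spaces of radius $R$ is compact. Every $u\in\mathcal U_R$ satisfies $-2R^2\le u\le6R^2$ at all real times, and both constants are attained.
\end{theorem}

In the standard variables of equation \eqref{eq:KP} these theorems give the following.

\begin{corollary}\label{cor:closure}\textbf{The closure of the multi-line solitons.}
The closure of the set of all totally non-negative solitons with phases in $[-2R,2R]$ consists exactly of the functions
\[
u(x+3R^2t,y,t)+2R^2,\qquad u\in\mathcal U_R .
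\]
Every Dubrovin--Natanzon solution belongs to $\mathcal U_R$ for large $R$. Every totally non-negative soliton takes its values in $[0,\frac12(\kappa_n-\kappa_1)^2]$, whatever $k$ and $n$ are.
\end{corollary}

For the last assertion, translate the phases so that $\kappa_n=-\kappa_1=2R$. This changes the soliton only by a linear substitution of the times.

We turn to spectral curves. Cut $\Omega_0$ at $P_0$, and cut each finite oval at a point outside the support of $\Lambda$. Each cut oval is an open interval. We orient it and choose a continuous real frame of $L$ over it, so that real sections take real values there. All non-zero real sections holomorphic near a finite oval have the same number of zeros on it modulo $2$. We call this number the \emph{parity} of $L$ on the oval.

\begin{definition}\label{def:tnn}\textbf{Totally non-negative spectral data.}
Real spectral data are totally non-negative if:
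\begin{enumerate}
\item $\Gamma$ is an $\mathtt M$--curve;
\item $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_g$, where $\Lambda_s$ is spanned by functionals
\[
f\mapsto\sum_{j=1}^{n_s}A^{(s)}_{ij}f\big(p^{(s)}_j\big),\qquad 1\le i\le k_s,
\]
with $p^{(s)}_1<\dots<p^{(s)}_{n_s}$ on the cut oval $\Omega_s$ and $[A^{(s)}]\in\GTNN(k_s,n_s)$;
\item the parity of $L$ on each finite oval $\Omega_s$ is $k_s+1$.
\end{enumerate}
We write $d$ for the sum of the dimensions of the positroid cells containing the points $[A^{(s)}]$.
\end{definition}

\begin{remark}\label{rem:loops}\textbf{Trivial columns.}
Another choice of frame rescales the columns of $A^{(s)}$ by numbers of one sign, and a zero column can be deleted. Suppose that the row space contains the $j$--th coordinate vector, so that $p_j=p_j^{(s)}$ is a base point. Take this vector as a row. Passing to $L(-p_j)$ deletes that row and column $j$. It also rescales the other columns by numbers which are negative before $p_j$ and positive after it. Expanding the minors along the deleted row shows that the new matrix is totally non-negative if and only if the old one is, with cells of equal dimension. Both $k_s$ and the parity change by one. So none of these operations affects Definition \ref{def:tnn} or the number $d$.
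\end{remark}

\begin{theorem}\label{thm:curves}\textbf{The regularity problem for singular curves.}
For real spectral data without base points the following are equivalent.
\begin{enumerate}
\item For one real value of $(t_3,t_4,\dots)$, the solution $u$ is smooth on the whole $(x,y)$--plane.
\item $u$ is smooth at all real times.
\item The data are totally non-negative.
\item $u$ is a limit of Dubrovin--Natanzon solutions of one fixed genus.
\end{enumerate}
In (4) one can keep the radius of the data and take the genus equal to $g+d$.
\end{theorem}

Thus a gluing condition which involves a non-real point or a derivative, or which couples two ovals, produces a singularity in the plane at every time. With Lemma \ref{lem:soltau} and Remark \ref{rem:loops} we obtain two special cases.

\begin{corollary}\label{cor:onetime}\textbf{Solitons and smooth curves.}
Let $\kappa_1<\dots<\kappa_n$ be arbitrary real phases and let $[A]$ be a point of the real Grassmannian. If the soliton is smooth in $(x,y)$ at one time, then $[A]\in\GTNN(k,n)$. If a finite-gap solution with real data on a smooth curve is smooth in $(x,y)$ at one time, then it is a Dubrovin--Natanzon solution.
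\end{corollary}

\section{Regularity and the argument principle}\label{sec:argument}

\begin{proposition}\label{prop:wind}\textbf{The winding number criterion.}
Each of the conditions (1) and (2) of Theorem \ref{thm:main} is equivalent to the following one.
\begin{enumerate}
\item[$(*)$] If $r>R$ and $f\in\W_r$ is holomorphic and zero-free near $|z|=r$, then $\wind_rf\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $f\in W$ of degree $m$, the number $\wind_rf$ is $m$ minus the number of zeros in $r<|z|<\infty$. So (2) is $(*)$ restricted to $W$. By Remark \ref{rem:basic}(1), any $f$ as in $(*)$ is a uniform limit on the circle of elements of $W$. Hence (2) and $(*)$ are equivalent.

Suppose that $\tau_W(\xi)=0$ for a real polynomial $\xi$. By (T1) there is a non-zero $f=e^\xi f_-\in\W_r$ with $f_-\in H_-$. It is holomorphic in $r<|z|<\infty$ and has negative winding number on large circles. So $(*)$ fails.

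Conversely, let $f$ be as in $(*)$, but with $\wind_rf=-l<0$. We may assume $f(r)>0$. Then $z^lf$ has a real holomorphic logarithm near the circle. Write it as $\xi+\xi_-$, where $\xi$ collects the positive powers of $z$. We get $e^{-\xi}f=z^{-l}e^{\xi_-}\in H_-$, and so $\tau_W(\xi)=0$.

It remains to replace $\xi$ by a polynomial. By (T2) and (T4), the part of lowest weight of $\tau_W(\xi+\cdot)$ is a multiple of $s_\lambda$, for a partition $\lambda$ with $\ell\ge1$ parts. In the Jacobi--Trudi determinant for $s_\lambda$, the time $t_{\lambda_1+\ell-1}$ occurs only in the upper right entry, and linearly. The cofactor of this entry is a Schur polynomial up to sign. So $s_\lambda$ has degree exactly one in this time, and it takes both signs. Scaling $t_j\mapsto\varepsilon^jt_j$, we find a real polynomial $\eta$ with $\tau_W(\xi+\eta)<0$. The inequality persists when $\xi$ is replaced by a Taylor polynomial of high degree. Since $\tau_W(0)=1$, the function $\tau_W$ vanishes at some real $\vec t$.
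\end{proof}

\begin{lemma}\label{lem:dual}\textbf{Duality.}
Let $W^*$ be the space of radius $R$ with coefficients $a^*_{jm}=-a_{m+1,j-1}$. Then $\W_r^*$ is the annihilator of $\W_r$ for the pairing $\frac1{2\pi i}\oint f_1f_2\,dz$. If $W$ is regular, so is $W^*$.
\end{lemma}

\begin{proof}
The pairing is zero on $H_+$ and on $H_-$, and it puts these spaces in duality. So the annihilator of the graph of $\mathsf a$ is the graph of minus its transpose, which is the first claim. If $H=\W_r\oplus e^\xi H_-$, then the annihilators $\W_r^*$ and $e^{-\xi}H_-$ of the two summands meet trivially. Now apply (T1).
\end{proof}

If $W$ is regular, then $w_0$ has no zeros in $R<|z|\le\infty$, by Proposition \ref{prop:wind}. Hence $\widehat W=w_0^{-1}W$ is a regular space of radius $R$ which contains the constants and gives the same solution. We call such a space \emph{normalized}. Each coefficient of $\widehat W$ is a polynomial in those of $W$.

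\begin{proposition}\label{prop:apriori}\textbf{The a priori estimate.}
A normalized regular space of radius $R$ satisfies
\begin{equation}\label{eq:apriori}
|a_{jm}|\le4e\,(2m+1)\,R^{j+m}.
\end{equation}
These spaces form a compact set, on which $\tau_W$ and $u_W$ depend continuously on $W$.
\end{proposition}

\begin{proof}
For $m=0$ there is nothing to prove, so let $m\ge1$. For real $c$ we have $w_m-c\in W$. The mean of $\log|w_m-c|$ over $|z|=r$ is a continuous piecewise linear function of $\log r$, with slope $\wind_r(w_m-c)\ge0$. We integrate this monotonicity over $c\in[-T,T]$ and let $T\to\infty$, using
\[
\int_{-T}^T\log|\zeta-c|\,dc=2T\log T-2T+\pi|\im\zeta|+O(1/T),
\]
which holds uniformly for bounded $\zeta$. Write $\|\cdot\|_r$ for the mean of the absolute value on $|z|=r$. We conclude that $\|\im w_m\|_r$ is non-decreasing in $r$.

The function $v=\im(w_m-z^m)$ is harmonic in $R<|z|\le\infty$ and has mean zero on every circle. Put $r'=r(1+1/m)$. The values of $v$ on $|z|=r'$ are obtained from those on $|z|=r$ by convolution with a Poisson kernel. This kernel has mean one and is at least $\delta=(r'-r)/(r'+r)=1/(2m+1)$. Subtracting $\delta$ from it does not change the convolution, so $\|v\|_{r'}\le(1-\delta)\|v\|_r$. Therefore
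\[
\|v\|_r-r^m\le\|\im w_m\|_r\le\|\im w_m\|_{r'}\le(1-\delta)\|v\|_r+e\,r^m,
\]
and $\|v\|_r\le2e(2m+1)r^m$. Since $|a_{jm}|\le2r^j\|v\|_r$, letting $r\to R$ gives \eqref{eq:apriori}.

By \eqref{eq:apriori}, any sequence of normalized regular spaces has a subsequence converging to a space of radius $R$. Along it each $w_m$ converges locally uniformly in $R<|z|<\infty$. Winding numbers pass to the limit, so the limit space is regular. On each circle $|z|=r>R$ the operators $\mathsf a$ converge in trace norm, by dominated convergence. Hence the $\tau$--functions converge locally uniformly in complex times. As the limit has no real zeros, the solutions converge too.
\end{proof}

We shall use the following consequence without further mention. If regular spaces $W_i$ of radius $R$ converge to a regular space $W$ of radius $R$, then $\widehat W_i\to\widehat W$, and so $u_{W_i}\to u_W$.

\begin{proof}[Proof of Theorem \ref{thm:compact}]
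Compactness follows from Proposition \ref{prop:apriori}. By Remark \ref{rem:basic}, it suffices to prove the bounds at $\vec t=0$, for $R=1$ and $W$ normalized. By (T3) we have $\psi=e^\xi(1-F_x/z+\cdots)$, and $\psi=1$ at $\vec t=0$. Hence $\partial_x\psi=w_1$ at $\vec t=0$, and $u(0)=-2a_{11}$.

The function $w_1$ takes each real value at most once in $1<|z|<\infty$. It cannot be real at a non-real point, since it would take the same value at the conjugate point. It maps the open real arc through $\infty$ injectively into $\R\cup\{\infty\}$, so it omits some real value $c$. In the variable $\zeta=1/z$, the function
\[
\frac1{w_1-c}=\zeta+c\,\zeta^2+(c^2-a_{11})\zeta^3+\cdots
\]
is thus holomorphic in the unit disk and real only on the real axis. By Robertson's theorem \cite{Rob}, such a function equals $\int\zeta(1-p\zeta+\zeta^2)^{-1}d\mu(p)$ for a probability measure $\mu$ on $[-2,2]$. Comparing coefficients gives $c=\int p\,d\mu$ and $c^2-a_{11}=\int p^2d\mu-1$. So $u(0)+2$ is twice the variance of $\mu$, and it lies in $[0,8]$.

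By Lemma \ref{lem:soltau}, the lower bound is attained for $k=0$. The upper bound is attained on the crest of the one-soliton solution with phases $\pm2R$.
\end{proof}

\section{Approximation by totally positive solitons}\label{sec:solitons}

We fold the space $W$ onto the interval $[-2R,2R]$. The folded space has finite codimension, and the winding criterion shows that its orthogonal complement is a Chebyshev system. Sampling this system gives totally positive matrices.

\begin{proposition}\label{prop:solitons}\textbf{Density of solitons.}
Every regular space of radius $R$ is a limit of spaces $W(\K,A)$ with $\K\subset(-2R,2R)$ and $[A]\in\GTP(k,n)$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:basic}(3) we may take $R=1$ and assume that $W$ has a smaller radius $\rho<1$. We work on the unit circle. Put $\iota f(z)=f(1/z)$ and $S=\{P\in H:\iota P=P\}$. The elements of $S$ are real functions of $\kappa=z+1/z\in[-2,2]$. Let $\Pi_k\subset S$ be the space of polynomials in $\kappa$ of degree less than $k$.

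\smallskip
\emph{Step 1: folding.} For $k\ge1$ define
\[
T_kf=f+z^{-2k}\iota f,\qquad S_k=z^kT_k\W_1\subset S .
\]
On $H_+$ we have $\pi_+T_k(1+\mathsf a)=1+\mathsf b_k$, where $\mathsf b_k=\pi_+z^{-2k}\iota\,\mathsf a$. The operator $\mathsf a$ is compact and $\pi_+z^{-2k}\to0$ strongly, so $\|\mathsf b_k\|\to0$. Take $k$ so large that $1+\mathsf b_k$ is invertible. Then $T_k\W_1$ is the graph of a bounded operator $H_+\to H_-$, and its element with positive part $z^m$ is
\[
w_m^{(k)}=T_k(1+\mathsf a)(1+\mathsf b_k)^{-1}z^m .
\]
Multiplication by $z^{-2k}$ tends weakly to zero. Hence $w_m^{(k)}\to w_m$ weakly, and so coefficient by coefficient.

The map $P\mapsto\pi_+(z^{-k}P)$ from $S$ to $H_+$ has kernel $\Pi_k$. It sends $C_{k+m}$ to $z^m$, and it maps the closed subspace $S_k$ bijectively onto $H_+$. Therefore
\begin{equation}\label{eq:split}
S=S_k\oplus\Pi_k,\qquad S_k\cap(C_{k+m}+\Pi_k)=\{z^kw_m^{(k)}\}.
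\end{equation}
In particular the orthogonal complement of $S_k$ in $S$ has dimension $k$. Let $\phi_1,\dots,\phi_k$ be a basis of it.

\smallskip
\emph{Step 2: the Chebyshev property.} Let $\phi\ne0$ be a real linear combination of the $\phi_i$. Since $\iota\phi=\phi$, for all $f\in\W_1$ we have
\[
0=\oint\phi\,\big(z^kf+\iota(z^kf)\big)\frac{dz}z=2\oint z^{k-1}\phi f\,dz .
\]
So $z^{k-1}\phi\in\W_1^*$. As $W^*$ has radius $\rho$, the negative part of $z^{k-1}\phi$ is holomorphic in $|z|>\rho$. By symmetry, $\phi$ is holomorphic in $\rho<|z|<1/\rho$.

Choose $r\in(\rho,1)$ such that $\phi$ has no zeros on $|z|=r$. By Lemma \ref{lem:dual} and Proposition \ref{prop:wind}, $\wind_r\phi\ge1-k$. By symmetry, $\wind_{1/r}\phi=-\wind_r\phi$. So $\phi$ has at most $2k-2$ zeros between the two circles. As a function of $\kappa$ it has at most $k-1$ zeros in $(-2,2)$.

It follows that $\det(\phi_i(\kappa_j))_{i,j=1}^k$ does not vanish for $-2<\kappa_1<\dots<\kappa_k<2$. This region is connected, so the determinant has constant sign.

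\smallskip
\emph{Step 3: sampling.} For $n\ge k$ put
\[
\kappa_j=-2\cos\frac{(2j-1)\pi}{2n},\qquad A_{ij}=\frac1n\,\phi_i(\kappa_j),\qquad 1\le j\le n .
\]
By Step 2, $[A]\in\GTP(k,n)$. The basis element of degree $m$ of $W(\K,A)$ is $z^{-k}P$, where $P\in C_{k+m}+\Pi_k$ solves the $k$ equations $\sum_jA_{ij}P(\kappa_j)=0$. These are Riemann sums for the equations $\langle P,\phi_i\rangle=0$. By \eqref{eq:split}, the latter system has the unique solution $z^kw_m^{(k)}$. So the basis element tends to $w_m^{(k)}$ as $n\to\infty$. Letting $k\to\infty$ and taking a diagonal sequence completes the proof.
\end{proof}

With Lemma \ref{lem:soltau}, this proves (1)$\Rightarrow$(3) in Theorem \ref{thm:main}. It also proves (1)$\Rightarrow$(5). Indeed, by \eqref{eq:soltau}, condition (5) holds for totally positive solitons, with a finitely supported measure. A gauge transformation only translates the measure, so (5) holds for the normalized soliton spaces. Their $\tau$--functions converge to $\tau_{\widehat W}$. By the continuity theorem for moment generating functions, a finite pointwise limit on $\R^m$ of Laplace transforms of probability measures is again such a transform. Hence (5) holds for $\widehat W$ and for $W$.

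\section{Total non-negativity of regular spectral data}\label{sec:tnn}

Here we prove (2)$\Leftrightarrow$(3) in Theorem \ref{thm:curves}. For $v\in\R^n$ without zero entries, $\var(v)$ is its number of sign changes. For general $v$, $\overline{\var}(v)$ is the largest number of sign changes that can be obtained by giving signs to the zero entries.

\begin{theorem}\label{thm:GK}\textbf{The Gantmacher--Krein criterion} (\cite{GK}; see also \cite[\S3]{KaW})\textbf{.}
A real $k\times n$ matrix $A$ of rank $k$ represents a point of $\GTNN(k,n)$ if and only if $\overline{\var}(v)\ge k$ for every non-zero $v\in\ker A$.
\end{theorem}

\begin{proof}[Proof of (3)$\Rightarrow$(2)]
This implication does not need the absence of base points. Let $f\in W$ be non-zero. Its values at the points $p^{(s)}_j$ form a vector $v\in\ker A^{(s)}$, so either $v=0$ or $\overline{\var}(v)\ge k_s$. In both cases $f$ has at least $k_s$ zeros, with multiplicity, on the arc $[p_1^{(s)},p_{n_s}^{(s)}]$. In the second case one sees this by realizing the optimal signs with a small real analytic perturbation of $f$.

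On a finite oval the parity condition forces at least $k_s+1$ zeros. So $f$ has at least $k+g=\deg L$ zeros outside $U$. If $f$ has degree $m$ in $z$ at $P_0$, then it has $\deg L+m$ zeros in $\Gamma\setminus\{P_0\}$. Hence $m\ge0$, and at most $m$ zeros lie in $U\setminus\{P_0\}$. So $W$ is a space of radius $R$, and it is regular by Proposition \ref{prop:wind}.
\end{proof}

For the converse we construct sections with few zeros.

\begin{lemma}\label{lem:few}\textbf{Vectors with few sign changes.}
Let $V\subset\R^n$ be a subspace of codimension $k'$ which lies in no coordinate hyperplane. Then $V$ contains a vector $v$ without zero entries such that $\var(v)\le k'$.
\end{lemma}

\begin{proof}
Call the $j$--th coordinate dependent if on $V$ it is a linear combination of the earlier ones, and free otherwise. There are $k'$ dependent coordinates, and each is a non-zero linear form in earlier free ones. Choose the free coordinates from left to right, each with the sign of the preceding entry. By avoiding finitely many values at each step, we keep all dependent coordinates non-zero. A sign change can then occur only just before a dependent coordinate.
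\end{proof}

Take arbitrary real spectral data, with ovals $\Omega_0,\dots,\Omega_c$. Let $Z$ be a finite $\sigma$--invariant set which supports $\Lambda$. Let $J$ be the space of jets of real sections at $Z$, of an order so large that $\Lambda\subset J^*$. List the real points $p_1,\dots,p_n$ of $Z$ oval by oval, and in increasing order on each cut oval.

For $v\in\R^n$ without zero entries, let $\var_s(v)$ be the number of sign changes in the block belonging to $\Omega_s$; it is zero for an empty block. For $s\ge1$, define $\epsilon_s(v)\in\{0,1\}$ so that $\var_s(v)+\epsilon_s(v)$ is the parity of $L$ on $\Omega_s$. Put
\[
N(v)=\sum_{s=0}^c\var_s(v)+\sum_{s=1}^c\epsilon_s(v).
\]

\begin{lemma}\label{lem:section}\textbf{Sections with prescribed jets.}
Let a jet in $J$ have non-zero value at every point of $Z$, and let $v$ be its vector of values at $p_1,\dots,p_n$. Then it is the jet of a real holomorphic section of $L$ over $\Gamma\setminus\{P_0\}$ with exactly $N(v)$ zeros.
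\end{lemma}

\begin{proof}
Form a divisor $B$ of degree $N(v)$ as follows. Take one point between any two consecutive points $p_j,p_{j+1}$ of the same oval at which $v$ changes sign. Add the cut point of $\Omega_s$ whenever $\epsilon_s(v)=1$.

The bundle $L(-B)$ has even parity on each finite oval. So it has a continuous nowhere zero real section over each finite oval and over $\Omega_0\setminus\{P_0\}$. Seen as a section of $L$, this section changes sign exactly at the points of $B$. Choosing its sign on each oval, we give it the signs of $v$ at all the $p_j$.

The surface $(\Gamma\setminus\{P_0\})/\sigma$ is a connected compact bordered surface with one boundary point removed. It deformation retracts onto the union of its boundary and a finite graph. Since $\C\setminus\{0\}$ is connected, there is no obstruction to extending our section to a nowhere zero $\sigma$--equivariant section $\varphi$ of $L(-B)$ over $\Gamma\setminus\{P_0\}$. After an approximation, $\varphi$ is smooth.

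On a non-compact Riemann surface the equation $\bar\partial h=-\varphi^{-1}\bar\partial\varphi$ has a solution. Averaging $h$ with $\overline{h\circ\sigma}$, we may assume $h\circ\sigma=\bar h$. Then $f_0=e^h\varphi$ is a real holomorphic section of $L$ with divisor $B$ and with the signs of $v$ at the $p_j$.

The quotient of the given jet by the jet of $f_0$ is invertible at all points of $Z$, and positive at the real ones. So it has a $\sigma$--equivariant logarithm. This logarithm is the jet of a real meromorphic function $h_1$ whose only pole is $P_0$. The required section is $e^{h_1}f_0$.
\end{proof}

\begin{proof}[Proof of (2)$\Rightarrow$(3)]
Let $J_0\subset J$ be the kernel of $\Lambda$, and let $V\subset\R^n$ be its image under evaluation at $p_1,\dots,p_n$. The annihilator of $V$ consists of those elements of $\Lambda$ which are combinations of these evaluations. So $V$ has codimension $k'\le k$, with equality only if all of $\Lambda$ has this form.

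There are no base points, so the jets with non-zero values at all points of $Z$ are dense in $J_0$. Let $v\in V$ have no zero entries. Choose such a jet whose values have the signs of $v$, and let $f$ be the section given by Lemma \ref{lem:section}. Then $f\in\W_r$, and for large $r$ the argument principle gives $\wind_rf=N(v)-\deg L$. Proposition \ref{prop:wind} yields
\begin{equation}\label{eq:key}
g+k\le N(v)\le\sum_{s=0}^c\var_s(v)+c\le\var(v)+c .
\end{equation}
Applying this to the vector from Lemma \ref{lem:few}, we get $g+k\le k'+c$. But $k'\le k$, and $c\le g$ by Harnack's inequality. Hence $c=g$ and $k'=k$. So $\Gamma$ is an $\mathtt M$--curve, and $\Lambda$ is given by a $k\times n$ matrix $A$ with kernel $V$.

Now \eqref{eq:key} shows that $\sum_s\var_s(v)\ge k$ for all $v\in V$ without zero entries. Such vectors are dense in $V$, so $\overline{\var}(v)\ge k$ for every non-zero $v\in V$. By Theorem \ref{thm:GK}, $[A]$ is totally non-negative. The same argument applies after reversing the signs of all columns in one block, because this does not change the numbers $\var_s$.

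Call $I$ a basis if $\Delta_I(A)\neq0$. We have just shown that the number of elements of a basis in block $s$ has constant parity. Any two bases are connected by single exchanges, and each exchange alters this number by at most one. So the number is a constant $k_s$. It is the rank of block $s$, and $\sum k_s=k$. Hence $A$ is block diagonal after row operations. Its non-zero maximal minors are products of those of the blocks $A^{(s)}$, so each $[A^{(s)}]$ is totally non-negative.

Finally, apply Lemma \ref{lem:few} to each block, to get $v\in V$ with $\var_s(v)\le k_s$ for all $s$. The inequality $N(v)\ge g+k$ forces $\var_s(v)=k_s$ and $\epsilon_s(v)=1$. This is the parity condition.
\end{proof}

\section{Desingularization to smooth $\mathtt M$--curves}\label{sec:smoothing}

Let $x_i(a)$ be the $n\times n$ identity matrix with an extra entry $a$ in position $(i,i+1)$.

\begin{proposition}\label{prop:bridge}\textbf{Removal of a bridge} (\cite[\S7]{Lam}; see also \cite{ABC})\textbf{.}
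Let $[A]\in\GTNN(k,n)$ with $n\ge1$. Suppose that $A$ has no zero column and no coordinate vector in its row space. Then $A=A'x_i(a)$ for some $1\le i<n$ and $a>0$, where $[A']\in\GTNN(k,n)$ lies in a positroid cell of dimension one less than that of $[A]$.
\end{proposition}

We replace each bridge by a new oval.

\begin{proposition}\label{prop:smoothing}\textbf{Smoothing of totally non-negative data.}
The space $W$ of totally non-negative data of radius $R$ is a limit of spaces given by Dubrovin--Natanzon data of radius $R$ and genus $g+d$.
\end{proposition}

\begin{proof}
We use induction on $d$. By Remark \ref{rem:loops} we may assume that no $A^{(s)}$ has a zero column or a coordinate vector in its row space. If $d=0$, then all $n_s$ vanish, by Proposition \ref{prop:bridge}. So $L$ has degree $g$ and is odd on each finite oval. The divisor of $w_0$ then has one point on each finite oval, and we are done.

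Let $d>0$. By Remark \ref{rem:basic}(3) we may assume that the closure of $U$ is a closed disk which contains none of the points $p_j^{(s)}$. Fix an oval $\Omega_s$ with $n_s>0$, drop the index $s$ from its data, and write $A=A'x_i(a)$. We may take the frame $\mathbf e$ of $L$ to be holomorphic near the arc $[p_1,p_n]$, and we use it to regard sections as functions there.

\smallskip
\emph{Step 1: the bridge becomes a node.} Let $\zeta$ be a real local coordinate which vanishes at $p_i$ and increases along the oval. For small $\varepsilon>0$ let $p$ be the point $\zeta=\varepsilon$. Let $q$ be a point between $p$ and $p_{i+1}$ which tends to $p_{i+1}$ as $\varepsilon\to0$. Define $W_\varepsilon$ by the bundle $L(p)$, the old conditions on the other ovals, and
\begin{equation}\label{eq:node}
\res_p(f\,d\zeta)=-a\varepsilon f(q),\qquad \sum_jA'_{lj}f(p_j)=0\quad\text{for all } l .
\end{equation}

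We claim that $W_\varepsilon\to W$. Fix $m$, and take $M\ge m$ so large that $H^1(\Gamma,L(MP_0))=0$. Then there is a real section $h_\varepsilon$ of $L(p+MP_0)$ with principal part $1/(\zeta-\varepsilon)$ at $p$, which depends analytically on $\varepsilon$ near $0$. Each real section of $L(p+MP_0)$ can be written uniquely as $f=f_0+\varepsilon b\,h_\varepsilon$, where $b\in\R$ and $f_0$ is a real section of $L(MP_0)$.

The basis element of degree $m$ of $W_\varepsilon$ is determined by a square linear system for $(f_0,b)$. It consists of the $k+1$ gluing conditions and of $M+1$ conditions on the polynomial part at $P_0$. As $\varepsilon\to0$ we have $f(p_i)\to f_0(p_i)-b$, while $f\to f_0$ away from $p_i$. After division by $\varepsilon$, the first equation in \eqref{eq:node} tends to $b=-af_0(p_{i+1})$. So the other equations in \eqref{eq:node} tend to
\[
\sum_jA'_{lj}f_0(p_j)+aA'_{li}f_0(p_{i+1})=\sum_jA_{lj}f_0(p_j)=0 .
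\]
The limiting system is thus the non-degenerate one which determines $w_m\in W$. This proves the claim.

\smallskip
\emph{Step 2: the node becomes an oval.} Fix a small $\varepsilon$. Put $\zeta_1=\zeta-\varepsilon$, and choose a real local coordinate $\zeta_2$ at $q$, so that both are positive on the arc $(p,q)$. We use the standard plumbing family \cite[Ch.~III]{Fay}. The curve $\Gamma_\eta$ is obtained by replacing small disks about $p$ and $q$ with the neck
\[
\{\zeta_1\zeta_2=\eta,\ |\zeta_1|<\delta,\ |\zeta_2|<\delta\}.
\]
Let $L_\eta$ be $L(p)$ away from the neck and trivial on it. We identify its frame on the neck with $-a\varepsilon\,\mathbf e/\zeta_1$ near $|\zeta_1|=\delta$, and with $\mathbf e$ near $|\zeta_2|=\delta$. For $\eta=0$, its sections are the sections of $L(p)$ which satisfy the first equation in \eqref{eq:node}.

For small $\eta>0$ the curve $\Gamma_\eta$ is smooth and real, of genus $g+1$, and $L_\eta$ is real, of degree $g+1+k$. The real part of the neck has two components.
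\begin{itemize}
\item The component with $\zeta_1,\zeta_2>0$ closes the arc $(p,q)$ into a new finite oval. The frame of the neck is a negative multiple of $\mathbf e$ at one end and a positive multiple at the other. So $L_\eta$ is odd on this oval.
\item The component with $\zeta_1,\zeta_2<0$ closes the rest of $\Omega_s$ into an oval which carries all the $p_j$. The frame of the neck is a positive multiple of $\mathbf e$ at both ends. So $\mathbf e$ extends to a frame of the cut oval, and for $s\ge1$ the parity is unchanged.
\end{itemize}
Thus $\Gamma_\eta$ and $L_\eta$, with $A'$ in place of $A$ and no conditions on the new oval, form totally non-negative data. They have genus $g+1$ and total cell dimension $d-1$. Let $W_{\varepsilon,\eta}$ be their space.

For large $M$ the first cohomology of $L_\eta(MP_0)$ vanishes at $\eta=0$. By Grauert's base change theorem, the spaces $H^0(\Gamma_\eta,L_\eta(MP_0))$ have a basis which depends holomorphically on $\eta$ near $0$. The linear system for the basis element of degree $m$ is therefore continuous in $\eta$, and it is non-degenerate at $\eta=0$. Hence $W_{\varepsilon,\eta}\to W_\varepsilon$. The induction hypothesis applies to $W_{\varepsilon,\eta}$, and $(g+1)+(d-1)=g+d$.
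\end{proof}

This proves (3)$\Rightarrow$(4) in Theorem \ref{thm:curves}, with the stated genus and radius. The implications (4)$\Rightarrow$(2)$\Rightarrow$(1) are immediate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are equivalent by Proposition \ref{prop:wind}, and they imply (3) and (5) by Section \ref{sec:solitons}. A totally positive soliton is given by totally non-negative data of genus zero. So Propositions \ref{prop:solitons} and \ref{prop:smoothing} together give (1)$\Rightarrow$(4). Conversely, (3) and (4) each make $u_W$ smooth at all real times, and (5) makes $\tau_W$ positive.
\end{proof}

\section{Regularity at one time implies regularity at all times}\label{sec:onetime}

It remains to prove (1)$\Rightarrow$(2) in Theorem \ref{thm:curves}. We first show that smoothness in the plane is a closed condition. The reason is that \eqref{eq:F} bounds $u$ locally in $L^2$, while $u$ is never square integrable near a zero of $\tau$.

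\begin{lemma}\label{lem:closed}\textbf{No zeros appear in a limit.}
Let $\tau_i$ and $\tau$ be real Segal--Wilson $\tau$--functions, with $\tau_i\to\tau$ locally uniformly in $(x,y,t)\in\C^3$. If no $\tau_i(x,y,0)$ has a zero in $\R^2$, then neither has $\tau(x,y,0)$.
\end{lemma}

\begin{proof}
Suppose that $\tau$ has such a zero. By (T2) we may place it at the origin. By (T4),
\begin{equation}\label{eq:blowup}
\varepsilon^{-l}\tau(\varepsilon x,\varepsilon^2y,0)\longrightarrow P(x,y)\qquad(\varepsilon\to0)
\end{equation}
locally uniformly in $\C^2$, where $l\ge1$ and $P(x,0)$ is a non-zero multiple of $x^l$. Choose $a,b>0$ so that $\tau(x,y,0)\ne0$ for complex $x$ with $|x|=a$ and real $y$ with $|y|\le b$. Put $F_i=\log|\tau_i|$. All bounds below are at $t=0$, and they are uniform for $|y|\le b$ and large $i$.

The derivatives of $F_i$ are bounded at $x=\pm a$. The integral $I_i(y)=\int_{-a}^aF_i\,dx$ is also bounded. Indeed, $\tau_i(\cdot,y,0)$ has a bounded number of zeros $x_\nu$ in $|x|<a$, and they stay away from the circle $|x|=a$. So $F_i-\sum_\nu\log|x-x_\nu|$ is harmonic in the disk and bounded on its boundary, and each logarithm has a bounded integral over $[-a,a]$.

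Let $\chi(y)\ge0$ be smooth, supported in $(-b,b)$ and equal to $1$ near $0$. The functions $F_i$ are smooth near the real plane. Multiplying \eqref{eq:F} by $\chi$ and integrating, we get
\begin{equation}\label{eq:L2}
6\int\!\!\int_{-a}^a\chi\,(\partial_x^2F_i)^2dx\,dy=\int\chi\,\big[4\partial_tF_i-\partial_x^3F_i\big]_{x=-a}^{x=a}\,dy-3\int\chi''I_i\,dy\le C .
\end{equation}

On the other hand, $\partial_x^2\log|P|=-l$ at the point $(1,0)$. Choose a small closed square $Q$ about this point, on which $P\neq0$ and $|\partial_x^2\log|P||>1/2$. Its image $Q_\varepsilon$ under $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$ has area $\varepsilon^3|Q|$. By \eqref{eq:blowup}, for small $\varepsilon$ we have $\tau\ne0$ and $|F_{xx}|\ge1/(2\varepsilon^2)$ on $Q_\varepsilon$. Letting $i\to\infty$ in \eqref{eq:L2} gives $6|Q|/(4\varepsilon)\le C$ for all small $\varepsilon$, which is absurd.
\end{proof}

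\begin{lemma}\label{lem:family}\textbf{A compact invariant family.}
The $\tau$--function of real spectral data belongs to a compact set $\mathcal T$ of real Segal--Wilson $\tau$--functions with the following property. Every real time translate of an element of $\mathcal T$ equals an element of $\mathcal T$ times a nowhere vanishing factor.
\end{lemma}

Compactness refers here to locally uniform convergence in each finite set of complex times.

\begin{proof}
Keep $\Gamma$, $L$ and the jet space $J$ of Section \ref{sec:tnn} fixed, and let $\Lambda$ run over all $k$--dimensional subspaces of $J^*$. The points $\W_r(\Lambda)$ lie between two fixed spaces with quotient $J$. So only finitely many columns vary in the determinant defining $\tau_\Lambda$, and $\tau_\Lambda$ is linear in the Pl\"ucker vector of $\Lambda$. We take Pl\"ucker vectors of unit length, which fixes $\tau_\Lambda$ up to sign.

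Send a real polynomial $\xi$ to the line bundle with transition function $e^\xi$ on $U\setminus\{P_0\}$. The classes of $z,\dots,z^{2g}$ span $H^1(\Gamma,\mathcal O)$. So this homomorphism maps the real polynomials onto the identity component of the real part of the Jacobian, a compact torus. There is a compact set $\mathcal B\ni0$ of real polynomials of degree at most $2g$ with the same image. Let $\mathcal T$ be the compact set of all functions $\pm\tau_\Lambda(\xi_0+\cdot)$ with $\xi_0\in\mathcal B$.

Given a real polynomial $\xi$, choose $\xi_0\in\mathcal B$ with the same image. Then there is a nowhere vanishing holomorphic function $h$ on $\Gamma\setminus\{P_0\}$ with $h=e^{\xi-\xi_0}\gamma$ on $U$, where $\gamma$ is holomorphic and $\gamma(P_0)=1$. It is unique, hence real. We have
\[
e^{-\xi}\,\W_r(\Lambda)=\gamma\,e^{-\xi_0}\,\W_r(\Lambda'),\qquad \Lambda'=\{\lambda(h\,\cdot):\lambda\in\Lambda\}\subset J^* .
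\]
The lemma now follows from (T2).
\end{proof}

\begin{proof}[Proof of (1)$\Rightarrow$(2) in Theorem \ref{thm:curves}]
Call two functions equivalent if they differ by a nowhere vanishing factor. Let $\mathcal T_0\subset\mathcal T$ consist of the functions without zeros on the real plane $t_3=t_4=\dots=0$. By Lemma \ref{lem:closed}, $\mathcal T_0$ is compact. By hypothesis, some real translate of the given $\tau$--function is equivalent to an element of $\mathcal T_0$. So it suffices to show that the elements of $\mathcal T_0$ have no real zeros.

Fix a real polynomial $\xi$. By compactness there is $\delta>0$ such that $\tau(s\xi)\ne0$ for all $\tau\in\mathcal T_0$ and all real $s$ with $|s|\le\delta$. If $\tau\in\mathcal T_0$, then each of its translates in $x$ and $y$ is equivalent to an element of $\mathcal T_0$. Hence
\[
\tau(s\xi+xz+yz^2)\ne0\qquad\text{for all }(x,y)\in\R^2,\ |s|\le\delta .
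\]
By Lemma \ref{lem:family}, this means that $\tau(s\xi+\cdot)$ is again equivalent to an element of $\mathcal T_0$. The step $\delta$ does not depend on $\tau$, so after finitely many steps we reach $s=1$. Thus $\tau(\xi)\neq0$.
\end{proof}

\section{Regularity at one time for soliton data in $Gr(2,4)$}\label{sec:example}

We check Corollary \ref{cor:onetime} by hand in a case where the singularity cannot be seen from the unbounded line solitons. Let $\Delta_{12},\Delta_{23},\Delta_{34},\Delta_{14}$ be positive and let $\Delta_{13},\Delta_{24}$ be negative. This is compatible with the Pl\"ucker relation. Put $\theta_i=\kappa_ix+\kappa_i^2y+\kappa_i^3t$ and $E_{ij}=|\Delta_{ij}|(\kappa_j-\kappa_i)e^{\theta_i+\theta_j}$. Then
\[
\tau=E_{12}+E_{34}+E_{14}+E_{23}-E_{13}-E_{24}.
\]
At a fixed time the two negative terms are exponentially subdominant as $(x,y)\to\infty$. So $\tau>0$ outside a bounded set.

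The Pl\"ucker relation reads
\[
E_{13}E_{24}=\frac{E_{12}E_{34}}{p}+\frac{E_{14}E_{23}}{1-p},\qquad p=\frac{(\kappa_2-\kappa_1)(\kappa_4-\kappa_3)}{(\kappa_3-\kappa_1)(\kappa_4-\kappa_2)}\in(0,1).
\]
The lines $E_{12}=E_{34}$ and $E_{14}=E_{23}$ are not parallel, because $\kappa_1+\kappa_3\ne\kappa_2+\kappa_4$. At their intersection put $\alpha=E_{12}$ and $\beta=E_{14}$. The arithmetic--geometric mean inequality and the Cauchy--Schwarz inequality give
\[
\tau\le2\alpha+2\beta-2\sqrt{\frac{\alpha^2}{p}+\frac{\beta^2}{1-p}}\le0
\]
at this point. So the solution is singular at every time, as the corollary asserts.

\end{document}
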